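\documentclass[3p]{elsarticle}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{Nonsingular periodic solutions of the mKP-1 equation with integrable boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real periodic solutions of the mKP-1 equation with integrable boundary condition $u|_{y=0}=0$ found by Dubrovsky and Topovsky have a lattice of point singularities. We explain these singularities and construct three classes of exact real solutions that obey the same boundary condition and are nonsingular for all $x,y,t$:
\begin{enumerate}
\item trigonometric solutions, periodic in $x$, $y$ and $t$, from delta-form kernels with $n$ pairs of terms and distinct real spectral points; such solutions exist if and only if $n\ge3$;
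\item two-periodic solutions given explicitly by Jacobi functions, for every period in $x$ and every width of a strip $0\le y\le L$, with both arbitrarily small and arbitrarily large amplitudes;
\item theta-function solutions that continue any finite nondegenerate sum of small linear eigenmodes.
\end{enumerate}
The solutions of the second class vanish on both sides of the strip and are its smooth nonlinear eigenmodes.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The modified Kadomtsev--Petviashvili equation goes back to \cite{Kon,JM}. Its mKP-1 version for a real field $u(x,y,t)$ is
\begin{equation}\label{mkp}
u_t+u_{xxx}+\tfrac32u^2u_x-3w_y+3u_xw=0,\qquad w_x=u_y .
\end{equation}
Here $w$ stands for $\partial_x^{-1}u_y$; for periodic fields it has to be specified together with $u$. System (\ref{mkp}) is the compatibility condition of the linear problems
\[
i\psi_y+\psi_{xx}+iu\psi_x=0,\qquad
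\psi_t+4\psi_{xxx}+6iu\psi_{xx}+3\left(iu_x+w-\tfrac12u^2\right)\psi_x=0 .
\]
Its inverse spectral transform and $\overline\partial$-dressing were developed in \cite{KD}.

Boundary conditions compatible with integrability were introduced by Sklyanin \cite{Skl} and studied in $2+1$ dimensions by Habibullin, Gudkova and Vereshchagin \cite{HG,GH,Ver}. For (\ref{mkp}) such a condition is
\begin{equation}\label{bc}
u|_{y=0}=0 .
\end{equation}
The linearization of (\ref{mkp}), (\ref{bc}) has the smooth eigenmodes
\begin{equation}\label{lin}
u=A\sin(py)\sin(kx-\omega t+\chi),\qquad \omega=-k^3-3p^2/k .
\end{equation}

Dubrovsky and Topovsky \cite{DT} obtained a nonlinear counterpart of (\ref{lin}) by $\overline\partial$-dressing with one pair of delta functions in the kernel. Their solution is real and satisfies (\ref{bc}), but it has a lattice of singular points, some of them on the boundary, and it has no free amplitude. The two-lump solutions of mKP-1 with condition (\ref{bc}) in \cite{DT2} are singular too. Without a boundary, nonsingular plane waves \cite{DT}, regular lumps \cite{QW} and complex finite-gap solutions \cite{GWC} are known. We know of no earlier nonconstant real periodic solution of (\ref{mkp}), (\ref{bc}) that is free of singularities.

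In this paper we construct such solutions. We first show that a real solution from the paired kernels of \cite{DT} is singular unless its spectral points obey two resonance relations. These cannot hold for one or two pairs. We then give nonsingular solutions for every larger number of pairs. Finally we pass from trigonometric to elliptic and theta functions, where no resonance is needed and the amplitudes become free parameters.

Several of our tools are borrowed. Real forms of Cauchy determinants were used for the Benjamin--Ono equation in \cite{DK}. The passage from a determinant to the square of a Pfaffian is the KP--BKP relation of \cite{DJKM}. The ansatz of Section~\ref{s5} is in the spirit of Lamb's ansatz for the sine-Gordon equation \cite{Lamb}. Symmetric spectral curves were applied to boundary problems in \cite{BI}. For the KP equation without boundary, real smooth finite-gap solutions were classified in \cite{DN}, and their small-amplitude limit was studied in \cite{Dub} and, by Schottky uniformization, in \cite{BBEIM,LYY}.

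Section~\ref{s2} collects the bilinear formulae. Section~\ref{s3} treats the determinant solutions and derives the resonance relations. Sections~\ref{s4}, \ref{s5} and \ref{s6} contain the three new classes. Each of Sections~\ref{s3}--\ref{s6} closes with a statement of what has been proved in it.

\section{Basic formulae for the mKP-1 equation, reality and boundary conditions}\label{s2}

The Hirota form of (\ref{mkp}) is \cite{JM,QW}
\begin{equation}\label{hir}
(D_y+iD_x^2)\,g\cdot f=0,\qquad (D_t+D_x^3+3iD_xD_y)\,g\cdot f=0 .
\end{equation}
In terms of $\rho=\ln(g/f)$ and $s=\ln(fg)$ it is equivalent to
\begin{gather}
\rho_y+i(s_{xx}+\rho_x^2)=0,\label{b1}\\
\rho_t+\rho_{xxx}-2\rho_x^3+6i\rho_x\rho_y+3is_{xy}=0.\label{b2}
\end{gather}
Differentiating (\ref{b2}) in $x$ and eliminating $s_{xx}$ by (\ref{b1}), we get
\[
\rho_{xt}+\rho_{xxxx}-6\rho_x^2\rho_{xx}+6i\rho_{xx}\rho_y-3\rho_{yy}=0 .
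\]
So every solution of (\ref{b1}), (\ref{b2}) gives a solution of (\ref{mkp}) by the reconstruction formula
\begin{equation}\label{rec}
u=2i\rho_x,\qquad w=2i\rho_y .
\end{equation}

The construction has three steps.

A. We take a family of complex solutions $f,g$.

B. We restrict its parameters so that
\begin{gather}
g=\mathrm{const}\cdot e^{i\vartheta}\,\overline f\quad\text{with a real function }\vartheta,\label{R}\\
g(x,y,t)=f(x,-y,t).\label{B}
\end{gather}
By (\ref{R}) the fields $u$ and $w$ are real. By (\ref{B}) the field $u$ is odd in $y$, which gives (\ref{bc}). If $u$ also has period $2L$ in $y$, it vanishes at $y=L$ as well.

C. We prove that $f$ has no zeros in $\mathbb R^3$. Then $u$ and $w$ are real-analytic on $\mathbb R^3$, and we call the solution \emph{nonsingular}.

\section{Determinant formula for periodic solutions, the restriction from absence of singularities}\label{s3}

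The kernels proposed in \cite{DT} for condition (\ref{bc}) consist of $n$ pairs of terms,
\begin{equation}\label{ker}
R_0=\sum_{j=1}^nA_j\Big(\delta(\mu-\mu_j)\delta(\lambda-\lambda_j)+\frac{\mu_j}{\lambda_j}\,\delta(\mu+\lambda_j)\delta(\lambda+\mu_j)\Big),
\end{equation}
with real $\mu_j,\lambda_j$ and complex $A_j\ne0$. Put $a_j=1/\mu_j$, $b_j=1/\lambda_j$ and $c_j=2iA_j/(\pi(\mu_j-\lambda_j))$. We always assume that the $4n$ numbers $\pm a_j,\pm b_j$ are distinct. Let $J=\{1,\dots,n\}$ and $j'=n+j$, with $j''=j$. The second term of each pair has
\begin{equation}\label{pair}
a_{j'}=-b_j,\qquad b_{j'}=-a_j,\qquad c_{j'}=c_j/r_j,\qquad\text{where } r_j=a_j/b_j .
\end{equation}
For $j,l\in J\cup J'$ we set
\begin{gather*}
z_j=c_je^{i(\Phi_j-(a_j^2-b_j^2)y)},\qquad \Phi_j=(a_j-b_j)x+4(a_j^3-b_j^3)t,\\
C_{jl}=[a_j,b_j;a_l,b_l]:=\frac{(a_j-a_l)(b_j-b_l)}{(a_j-b_l)(b_j-a_l)},\qquad
C_S=\prod_{j,l\in S,\ j<l}C_{jl}.
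\end{gather*}
The determinant formula of \cite{KD,DT}, expanded by Cauchy's identity, is (\ref{rec}) with
\begin{equation}\label{det}
f=\det\Big(\delta_{jl}+z_j\frac{a_j-b_j}{a_j-b_l}\Big)=\sum_{S\subset J\cup J'}C_S\prod_{j\in S}z_j,\qquad
g=f\big|_{z_j\to z_j/r_j}.
\end{equation}
This pair is the multi-soliton solution of (\ref{hir}) \cite{JM}.

\emph{Boundary condition.} We have $C_{j'l'}=C_{jl}$ and $z_{j'}(x,-y,t)=z_j(x,y,t)/r_j$. Replacing $S$ by $S'$ in (\ref{det}) therefore proves (\ref{B}) exactly.

The field $u$ is never identically zero. Otherwise $g/f$ would not depend on $x$. The highest $x$-frequency belongs to the single set $S=\{j:a_j>b_j\}$, for which $\prod_Sr_j=1$, so $g=f$. But the highest $y$-frequency belongs to the single set $S=\{j:|r_j|<1\}$, for which $\prod_Sr_j\ne1$.

\emph{Reality condition.} Suppose that
\begin{equation}\label{real}
|c_j|^2\prod_{l\ne j}C_{jl}=r_j\qquad(j\in J).
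\end{equation}
By (\ref{pair}) the same then holds for $j\in J'$. For the complement $S^c$ of $S$ we have $C_{S^c}=C_{J\cup J'}C_S\big/\prod_{j\in S}\prod_{l\ne j}C_{jl}$. Hence
\[
\overline f\prod_jz_j=\sum_SC_{S^c}\prod_{j\notin S}|c_j|^2\prod_{j\in S}z_j=\Big(C_{J\cup J'}\prod_j|c_j|^2\Big)\,g ,
\]
which is (\ref{R}). Relation (\ref{real}) also fixes the size of each term of $f$:
\begin{equation}\label{size}
\Big|C_S\prod_{j\in S}z_j\Big|^2=\prod_{j\in S}r_j\prod_{j\in S,\ l\notin S}C_{jl}^{-1}.
\end{equation}

To see when (\ref{real}) can be solved, let $\Pi(k)=\prod_{j\in J}(k^2-a_j^2)(k^2-b_j^2)$. The sign of $r_j^{-1}\prod_{l\ne j}C_{jl}$ is that of $-a_j\Pi'(a_j)\,b_j\Pi'(b_j)$. The sign of $k\Pi'(k)$ alternates along the roots of $\Pi$ ordered by modulus. So (\ref{real}) determines the $|c_j|$, and leaves their arguments free, whenever
\begin{equation}\label{alt}
\text{the numbers $|a_j|$, $|b_j|$ $(j\in J)$, in increasing order, alternate between $b$'s and $a$'s.}
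\end{equation}

\emph{Singularities.} In the rest of this section we do not assume (\ref{real}). Put $y=0$ and $h_j=z_j(a_j-b_j)/(2a_j)$, so that $h_{j'}=-h_j$. Interchanging the columns $l$ and $l'$ in (\ref{det}) gives
\[
f=\prod_{j\in J}h_j^2\;\det(K+E),\qquad K_{jl}=\frac{\delta_{jl'}}{h_j}+\frac{a_j-a_l}{a_j+a_l},\qquad E_{jl}=1 .
\]
The matrix $K$ is skew-symmetric of even order, so $\det(K+E)=\det K=(\Pf K)^2$. The product $\Pf K\prod_Jh_j$ has degree at most one in each $h_j$. Thus
\begin{equation}\label{Q}
f|_{y=0}=e^{i\sum_J\Phi_j}Q^2,\qquad Q=\sum_{\epsilon\in\{\pm1\}^n}Q_\epsilon\exp\Big(\frac i2\sum_{j\in J}\epsilon_j\Phi_j\Big).
\end{equation}
No $Q_\epsilon$ vanishes, because $Q_\epsilon^2$ is the coefficient in (\ref{det}) of the set $S\cup S'$, where $S=\{j\in J:\epsilon_j=1\}$. On the boundary $g=f$, so (\ref{b1}) and (\ref{rec}) give $w=2s_{xx}$ and
\begin{equation}\label{uy}
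u_y|_{y=0}=8(\ln Q)_{xxx}\qquad\text{wherever }Q\neq0 .
\end{equation}

Let $u$ be real, and put $Q^*(x,t)=\overline{Q(\overline x,t)}$. By (\ref{uy}), $Q_x/Q-Q^*_x/Q^*$ is a polynomial in $x$. Let $\epsilon^0_j=\operatorname{sign}(a_j-b_j)$. As $x\to+i\infty$, both $Q$ and $Q^*$ are dominated by the same exponential, with coefficients $Q_{-\epsilon^0}$ and $\overline{Q_{\epsilon^0}}$. So the polynomial is zero, and $Q/Q^*$ equals the constant $Q_{-\epsilon^0}/\overline{Q_{\epsilon^0}}$. Hence a constant multiple of $Q$ is real.

Suppose that none of the linear forms $\sum\epsilon_j\Phi_j$ vanishes identically. Then $Q$ has mean zero over the $(x,t)$-plane. A real trigonometric polynomial of constant sign with mean zero vanishes identically, so $Q$ has a real zero $(x_0,t_0)$. Since $Q(\cdot,t_0)\not\equiv0$, the function (\ref{uy}) has a third-order pole at $x_0$. Singularities can therefore be absent only if, for some signs $\epsilon_j$,
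\begin{equation}\label{res}
\sum_{j\in J}\epsilon_j(a_j-b_j)=0,\qquad \sum_{j\in J}\epsilon_j(a_j^3-b_j^3)=0 .
\end{equation}
For $n=1$ this is impossible. For $n=2$, the identity $4(a^3-b^3)=(a-b)^3+3(a-b)(a+b)^2$ turns (\ref{res}) into $|a_1-b_1|=|a_2-b_2|$ and $|a_1+b_1|=|a_2+b_2|$. Then $a_1\in\{\pm a_2,\pm b_2\}$, which is excluded. We have proved the following.

\begin{theorem}\label{t1}
Let the solution $u$ generated by the kernel (\ref{ker}) be real. Unless (\ref{res}) holds for some choice of signs, $u_y$ has a pole on the boundary $y=0$. In particular, all real solutions with $n=1$ or $n=2$ are singular.
\end{theorem}

\section{New class of nonsingular trigonometric solutions with integrable boundary}\label{s4}

Let $n\ge3$. We satisfy (\ref{res}) with all $\epsilon_j=1$ by placing each $a_j$ close to $b_{j-1}$, cyclically. Choose rational $m_j,d_j$ $(j\in J)$ such that $|m_2|,\dots,|m_n|$ are distinct and
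\begin{equation}\label{md}
m_jd_j>0,\qquad m_1\ne d_1,\qquad \sum_{j=1}^nd_j=0,\qquad\sum_{j=2}^nm_j^2d_j=0 .
\end{equation}
For instance, take $m_j=j$ and $d_j=1$ for $2\le j<n$, and $m_n=-n$. Find $d_n<0$ and $d_1<0$ from the two equations, and put $m_1=2d_1$. For small $\varepsilon>0$ set
\begin{equation}\label{pts}
a_1=\varepsilon(m_1+d_1),\quad b_n=\varepsilon(m_1-d_1),\qquad
a_j=m_j+\varepsilon d_j,\quad b_{j-1}=m_j-\varepsilon d_j\quad(2\le j\le n).
\end{equation}
The first relation in (\ref{res}) holds. The second becomes
\begin{equation}\label{conic}
3\sum_{j=2}^nm_j^2d_j+\varepsilon^2\Big(3m_1^2d_1+\sum_{j=1}^nd_j^3\Big)=0 .
\end{equation}
If the bracket vanishes, (\ref{conic}) holds for every $\varepsilon$. Otherwise we let $m_n$ vary. Then (\ref{conic}) is a smooth conic in the $(m_n,\varepsilon)$-plane with a rational point at $\varepsilon=0$, and lines of rational slope through that point give rational points tending to it. In both cases we get rational spectral points satisfying (\ref{res}) with arbitrarily small $\varepsilon>0$.

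Since $m_jd_j>0$, condition (\ref{alt}) holds for small $\varepsilon$, and we define $|c_j|$ by (\ref{real}). It remains to carry out step C.

Write $X\asymp Y$ if $|X/Y|$ stays between two positive constants as $\varepsilon\to0$. From (\ref{pts}) and the formula
\[
C_{jl'}=\frac{(a_j+b_l)(b_j+a_l)}{(a_j+a_l)(b_j+b_l)}\qquad(j,l\in J)
\]
we read off
\begin{gather*}
C_{jl}=C_{j'l'}\asymp\varepsilon^{-1}\quad\text{if $j,l$ are neighbours in the cycle }1,2,\dots,n,1,\\
C_{11'}\asymp C_{nn'}\asymp\varepsilon^{-1},\qquad C_{1n'}=C_{n1'}\asymp\varepsilon,\qquad
r_1\asymp r_{n'}\asymp\varepsilon,\qquad r_n\asymp r_{1'}\asymp\varepsilon^{-1}.
\end{gather*}
All other $C_{jl}$ and $r_j$ are $\asymp1$.

Let $\sigma_j\in\{0,1\}$ be the indicator of a set $S$, and put $e=\sigma_1-\sigma_n$, $e'=\sigma_{1'}-\sigma_{n'}$. Let $N$ and $N'$ count the edges of the cycles on $J$ and $J'$ that have exactly one end in $S$. We have
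\[
(\sigma_1-\sigma_{1'})^2+(\sigma_n-\sigma_{n'})^2-(\sigma_1-\sigma_{n'})^2-(\sigma_n-\sigma_{1'})^2=-2ee' .
\]
Hence the quantity (\ref{size}) is $\asymp\varepsilon^{\mathcal E}$, where
\[
\mathcal E=N+N'+e-e'-2ee' .
\]
If $S\cap J$ is empty or equal to $J$, then $N=e=0$; otherwise $N\ge2$. The same holds for $J'$. So $\mathcal E=0$ for the four sets $\emptyset$, $J$, $J'$, $J\cup J'$. If exactly one of $N,N'$ is nonzero, then $\mathcal E\ge1$. If both are nonzero, then $\mathcal E\ge2$, because $e-e'-2ee'\ge-2$.

Introduce
\[
\gamma=C_J\prod_{j\in J}c_j,\qquad r=\prod_{j\in J}r_j,\qquad \Gamma=\prod_{j,l\in J}C_{jl'},\qquad\Theta=y\sum_{j\in J}(a_j^2-b_j^2).
\]
By (\ref{res}) the four large terms do not depend on $x$ or $t$. Uniformly on $\mathbb R^3$,
\[
f=1+\gamma e^{-i\Theta}+\frac\gamma r\,e^{i\Theta}+\frac{\gamma^2\Gamma}r+O(\sqrt\varepsilon).
\]
Formula (\ref{size}) with $S=J$ gives $|\gamma|^2=r/\Gamma\asymp1$, so the fourth term equals $\gamma^2/|\gamma|^2$. We choose the arguments of the $c_j$ so that $\gamma$ is purely imaginary. Then the first and fourth terms cancel, and
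\[
|f|\ge|\gamma|\,(1-|r|^{-1})-O(\sqrt\varepsilon).
\]
As $\varepsilon\to0$, $r$ tends to $(m_1+d_1)/(m_1-d_1)$, whose modulus exceeds $1$. So $f$ has no zeros for small $\varepsilon$. The spectral points are rational, so $f$ and $g$ are periodic in each variable.

For $n=3$ take $(m_1,m_2,m_3)=(-2,1,-2)$ and $(d_1,d_2,d_3)=(-3,4,-1)$. The bracket in (\ref{conic}) vanishes. Put $\varepsilon=1/M$ and multiply all the points by $M$, which only rescales $x,y,t$. This gives
\begin{equation}\label{ex}
(a_1,b_1)=(-5,\,M-4),\qquad(a_2,b_2)=(M+4,\,1-2M),\qquad(a_3,b_3)=(-2M-1,\,1).
\end{equation}

\begin{theorem}\label{t2}
For every $n\ge3$ there are kernels (\ref{ker}) that generate a real nonsingular solution $u\not\equiv0$ of (\ref{mkp}), (\ref{bc}), periodic in $x$, $y$ and $t$. For $n=3$ one may take the points (\ref{ex}) with any sufficiently large integer $M$, the moduli $|c_j|$ from (\ref{real}), and $c_1c_2c_3$ purely imaginary. This solution is $2\pi$-periodic in each variable and vanishes at $y=0$ and $y=\pi$. By Theorem~\ref{t1}, three pairs is the least possible number.
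\end{theorem}

\section{New class of nonsingular two-periodic solutions, elliptic eigenmodes of a strip}\label{s5}

We now look for $f$ proportional to a difference $P(x-ct)-\zeta(y)$, with $P$ real and $\zeta$ complex. Take $\alpha>0$, $0<\kappa<1$ and $-1/\kappa<\nu<1$, and put
\begin{equation}\label{par}
\delta=\sqrt{(1-\nu)(1-\nu\kappa^2)},\qquad \beta=\frac{\alpha^2(1-\kappa^2)}\delta,\qquad
\Lambda=-\frac{\nu\beta^2}{4\alpha^2},\qquad c=12\Lambda-4\alpha^2(1+\kappa^2).
\end{equation}
Let $\mathsf s,\mathsf c,\mathsf d$ be the Jacobi functions $\sn,\cn,\dn$ of argument $\beta y$ and modulus $|\nu|\kappa$. Define
\[
P=\kappa\sn\big(\alpha(x-ct),\kappa\big),\qquad
\zeta=\xi+i\eta=\frac{\mathsf c\,\mathsf d+i\delta\,\mathsf s}{1-\nu\mathsf s^2},\qquad
N=|\zeta|^2=\frac{1-\nu\kappa^2\mathsf s^2}{1-\nu\mathsf s^2}.
\]
Then $P_x^2=R(P)$ and $P_{xx}=R'(P)/2$, where $R(P)=\alpha^2(P^2-1)(P^2-\kappa^2)$. Moreover
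\begin{equation}\label{nz}
|\zeta|^2-\kappa^2=\frac{1-\kappa^2}{1-\nu\mathsf s^2}>0,\qquad |P|\le\kappa ,
\end{equation}
so $P-\zeta$ never vanishes. We shall verify (\ref{b1}), (\ref{b2}) for
\begin{equation}\label{ans}
\rho=\ln\frac{P-\overline\zeta}{P-\zeta}+b(y),\quad b'=2i\alpha^2N,\qquad
s=\ln|P-\zeta|^2+B(x-ct),\quad B''=-2\alpha^2P^2 .
\end{equation}

\emph{Equations for $\zeta$.} Put $\Delta=\overline\zeta-\zeta=-2i\eta$ and $H=\alpha^2(2N-1-\kappa^2)$, so that $H=\alpha^2(1-\kappa^2)(1+\nu\mathsf s^2)/(1-\nu\mathsf s^2)$. The definitions and $\mathsf s'=\beta\,\mathsf c\,\mathsf d$ give
\[
\alpha^2(N-1)(N-\kappa^2)=\Lambda\Delta^2,\qquad \eta'=H\xi,\qquad N'=-8\Lambda\xi\eta .
\]
Since $N=\xi^2+\eta^2$, it follows that $\xi'=-(H+4\Lambda)\eta$. Therefore
\begin{equation}\label{z1}
\zeta'=i(H\zeta-2\Lambda\Delta),\qquad i(\zeta'+\overline\zeta{}')/\Delta=H+4\Lambda .
\end{equation}
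In the next formulae $R$ and its derivatives are taken at $\zeta$. Using $\zeta\Delta=N-\zeta^2$, one checks the polynomial identities
\[
\tfrac12\Delta R'+2R+H\zeta\Delta=2\alpha^2(N-1)(N-\kappa^2),\qquad R'-2H\zeta=-4\alpha^2\zeta^2\Delta .
\]
The first gives $R'/2+2R/\Delta=2\Lambda\Delta-H\zeta$. Combining this with (\ref{z1}) and with the second identity, we obtain
\begin{equation}\label{z2}
\zeta'=-i\Big(\frac{R'}2+\frac{2R}\Delta\Big),\qquad
R''+\frac{6R'}\Delta+\frac{12R}{\Delta^2}=12\Lambda-2\alpha^2(1+\kappa^2).
\end{equation}

\emph{Verification.} By continuity it suffices to consider $y$ with $\Delta\ne0$. Put $U=1/(P-\zeta)$, $V=1/(P-\overline\zeta)$ and $v=V-U=\Delta UV$. Then $\rho_x=P_xv$ and $\rho_y=\zeta'U-\overline\zeta{}'V+b'$. The left side of (\ref{b1}), and the left side of (\ref{b2}) divided by $P_x$, are
\begin{align*}
F_1&=\rho_y+i\big(\tfrac12R'(P)(U+V)-2R(P)UV-2\alpha^2P^2\big),\\
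F_2&=-cv+\tfrac12R''(P)v+\tfrac32R'(P)v_P+R(P)(v_{PP}-2v^3)+6iv\rho_y+3i(\zeta'U^2+\overline\zeta{}'V^2).
\end{align*}
Both are rational in $P$, with finite poles at most at $\zeta$ and $\overline\zeta$. Both are purely imaginary for real $P$. So it is enough to show that they vanish at infinity and are regular at $\zeta$.

As $P\to\infty$ we find $F_1\to b'-2i\alpha^2N=0$ and $F_2\to(6-12+6)\alpha^2\Delta=0$. The function $F_1$ has at most a simple pole at $\zeta$, with residue $\zeta'+i(R'/2+2R/\Delta)$. This is zero by (\ref{z2}). With $h=P-\zeta$ we have
\[
v=-\frac1h-\frac1\Delta+O(h),\qquad
v_{PP}-2v^3=\frac6{\Delta h^2}+\frac{12}{\Delta^2h}+O(1),\qquad
\rho_y=\frac{\zeta'}h+\frac{\overline\zeta{}'}\Delta+b'+O(h).
\]
Hence the principal part of $F_2$ at $\zeta$ is
\[
\frac3{h^2}\Big(\frac{R'}2+\frac{2R}\Delta-i\zeta'\Big)
+\frac1h\Big(c+R''+\frac{6R'}\Delta+\frac{12R}{\Delta^2}-6i\,\frac{\zeta'+\overline\zeta{}'}\Delta-6ib'\Big).
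\]
The first bracket vanishes by (\ref{z2}). By (\ref{z1}) and (\ref{z2}), the second equals $c-12\Lambda+4\alpha^2(1+\kappa^2)$, which is zero by (\ref{par}). Thus $F_1=F_2=0$.

Formula (\ref{rec}), with $w=2(s_{xx}+\rho_x^2)$, now gives the solution
\begin{equation}\label{ell}
\begin{gathered}
u=\frac{4\delta\,\mathsf s\,P_x}{W},\qquad
w=-4\alpha^2\,\frac{(1-\nu\kappa^2\mathsf s^2)P^2-(1+\kappa^2)\,\mathsf c\,\mathsf d\,P+\kappa^2(1-\nu\mathsf s^2)}{W},\\
W=(1-\nu\mathsf s^2)P^2-2\,\mathsf c\,\mathsf d\,P+1-\nu\kappa^2\mathsf s^2=(1-\nu\mathsf s^2)\,|P-\zeta|^2>0 .
\end{gathered}
\end{equation}

\emph{Periods and amplitude.} The field $u$ has period $\ell$ in $x$ and vanishes at $y=0$ and $y=L$, where
\begin{equation}\label{per}
\ell=\frac{4\mathbf K(\kappa)}\alpha,\qquad L=\frac{2\delta\,\mathbf K(|\nu|\kappa)}{\alpha^2(1-\kappa^2)},
\end{equation}
and $\mathbf K$ is the complete elliptic integral of the first kind. For given $\kappa$ and $\ell$ the first relation fixes $\alpha$. We have $L\to0$ as $\nu\to1$ and $L\to\infty$ as $\nu\to-1/\kappa$, so every width $L$ occurs.

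Now fix $\ell$ and $L$. As $\kappa\to0$, (\ref{per}) keeps $\delta$ and $\nu$ bounded, and
\[
u=4\alpha\delta\kappa\sin(\beta y)\cos\alpha(x-ct)+O(\kappa^2).
\]
This is the linear mode (\ref{lin}). For any $\kappa$, at $x=ct$ and $y=L/2$ we have $u=4\alpha\kappa/\sqrt{N_1}$, where $N_1=(1-\nu\kappa^2)/(1-\nu)$. If $\nu\le0$, then $N_1\le1$. If $\nu>0$, then (\ref{per}) and $\mathbf K(\nu\kappa)\le\mathbf K(\kappa)$ give
\[
\frac{N_1-1}{\sqrt{N_1}}=\frac{\nu(1-\kappa^2)}\delta\le\frac{\ell}{2\alpha L}.
\]
As $\kappa\to1$ we have $\alpha\to\infty$, so $\max|u|\to\infty$.

The verification used only the equation $P_x^2=R(P)$. It therefore applies also to the unbounded branch $P=1/\sn(\alpha(x-ct),\kappa)$, for which (\ref{nz}) fails. At $\kappa=0$ that branch gives
\[
u=4\,\partial_x\arg\big(\sin\alpha(x-ct)-\cos\beta y+i\delta\sin\beta y\big),
\]
which is the singular solution of \cite{DT} up to a shift in $x$.

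\begin{theorem}\label{t3}
Formulae (\ref{par}) and (\ref{ell}) define a real nonsingular solution of (\ref{mkp}), periodic in $x$ and $y$ and travelling along $x$ with velocity $c$. For all $\ell>0$, $L>0$ and $\kappa\in(0,1)$, the parameters $\alpha,\nu$ can be chosen so that $u$ has period $\ell$ in $x$ and $u|_{y=0}=u|_{y=L}=0$. For fixed $\ell$ and $L$, its amplitude tends to $0$ as $\kappa\to0$ and to $\infty$ as $\kappa\to1$.
\end{theorem}

\section{New class of nonsingular multi-periodic solutions, nonlinear superpositions of eigenmodes}\label{s6}

To superpose several modes we keep the real points $a_j,b_j$, paired as in (\ref{pair}), and join each $a_j$ to $b_j$ by a handle. For small real multipliers $\tau_j=\tau_{j'}\ne0$ define M\"obius maps $\gamma_j$ by
\[
\frac{\gamma_jk-a_j}{\gamma_jk-b_j}=\tau_j\,\frac{k-a_j}{k-b_j}\qquad(j\in J\cup J').
\]
They generate a Schottky group $G$, which uniformizes a Riemann surface of genus $2n$. Let $G_j$ be the cyclic group generated by $\gamma_j$. In this section $C_{jl}$ $(j\ne l)$, $r_j$ and $z_j$ denote the deformed quantities
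\begin{gather*}
C_{jl}=\prod_{\gamma\in G_j\backslash G/G_l}[a_j,b_j;\gamma a_l,\gamma b_l],\qquad
q_j=\tau_j\prod_{1\ne\gamma\in G_j\backslash G/G_j}[a_j,b_j;\gamma a_j,\gamma b_j],\qquad
r_j=\prod_{\gamma\in G/G_j}\frac{\gamma a_j}{\gamma b_j},\\
U_j^{(m)}=\sum_{\gamma\in G/G_j}\big((\gamma a_j)^m-(\gamma b_j)^m\big),\qquad
\Omega^{(m)}=\sum_{\gamma\ne1}\big((\gamma0)^m-(\gamma\infty)^m\big),\\
z_j=c_j\exp\sum_{m=1}^3U_j^{(m)}x_m,\qquad (x_1,x_2,x_3)=(ix,-iy,4it).
\end{gather*}
These are the classical Schottky formulae \cite[Ch.~5]{BBEIM}. The numbers $\ln q_j$ and $\ln C_{jl}$ form the period matrix, and $(\ln r_j)$ is the Abel map from $\infty$ to $0$. The normalized abelian integral $k^m+O(1/k)$ of the second kind has periods $U^{(m)}_j$ and value $\Omega^{(m)}$ at $k=0$.

We need their dependence on the parameters. Surround the $4n$ fixed points by small disjoint discs that do not contain $0$, and let $\tau=\max|\tau_j|$. The map $\gamma_j$ sends the exterior of the disc at $b_j$ into an $O(\tau)$-neighbourhood of $a_j$, with derivative $O(\tau)$. The same holds for $\gamma_j^{-1}$ with $a_j$ and $b_j$ exchanged. So a reduced word of length $l\ge1$ contributes $O((\mathrm{const}\cdot\tau)^l)$ to each sum and to the logarithm of each product. There are at most $(4n)^l$ such words, and the estimates are uniform for nearby complex parameters. Hence $C_{jl}$, $q_j/\tau_j$, $r_j$ and $U_j^{(m)}$ are real-analytic in $(a,b,\tau)$ up to and including $\tau=0$. There they equal $[a_j,b_j;a_l,b_l]$, $1$, $a_j/b_j$ and $a_j^m-b_j^m$.

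Define the theta series
\begin{equation}\label{theta}
f=\sum_{\mathbf m\in\mathbb Z^{2n}}\ \prod_jq_j^{m_j(m_j-1)/2}z_j^{m_j}\prod_{j<l}C_{jl}^{m_jm_l},\qquad g=f\big|_{z_j\to z_j/r_j}.
\end{equation}
The function $\Psi=(f/g)\exp\sum_m\Omega^{(m)}x_m$ is the value at $k=0$ of the Baker--Akhiezer function associated with $g$. By Krichever's theorem \cite{Kri,BBEIM} it satisfies the KP linear system
\[
\Psi_2=\Psi_{11}+2T_{11}\Psi,\qquad \Psi_3=\Psi_{111}+3T_{11}\Psi_1+\tfrac32(T_{111}+T_{12})\Psi .
\]
Here subscripts denote derivatives in the $x_m$, and $T-\ln g$ is a quadratic polynomial. With $\rho=-\ln\Psi$ and $s=2T+\ln\Psi$, this system is (\ref{b1}), (\ref{b2}).

Conjugation by $k\mapsto-k$ sends $\gamma_j$ to $\gamma_{j'}^{-1}$ and so preserves $G$. Therefore
\[
C_{j'l'}=C_{jl},\quad q_{j'}=q_j,\quad r_{j'}=1/r_j,\quad U_{j'}^{(m)}=(-1)^{m+1}U_j^{(m)},\quad\Omega^{(1)}=\Omega^{(3)}=0 .
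\]
Thus (\ref{mkp}) is solved by $u=2i\,\partial_x\ln(g/f)$ and $w=2i\,\partial_y\ln(g/f)-2\Omega^{(2)}$. We impose
\begin{equation}\label{cc}
c_{j'}=c_j/r_j,\qquad |c_j|^2=q_jr_j\qquad(j\in J).
\end{equation}
The first condition gives (\ref{B}) exactly as in Section~\ref{s3}. The second then holds on $J'$ too, and it says that $q_j/\overline z_j=z_j/r_j$. So the change $\mathbf m\to-\mathbf m$ in (\ref{theta}) gives $g=\overline f$, and $u=4\im(f_x/f)$ and $w$ are real.

Now prescribe wave numbers $k_j,p_j>0$ $(j\in J)$. Put $a_j^0=(p_j/k_j+k_j)/2$ and $b_j^0=(p_j/k_j-k_j)/2$, and suppose that the $4n$ numbers $\pm a_j^0,\pm b_j^0$ are distinct. For real $\chi_j$ and small real $A_j\ne0$ take
\[
c_j=\frac{a_j^0}{8k_j^2}\,A_je^{i\chi_j},\qquad A=\max|A_j| .
\]
We solve the $3n$ equations
\[
U_j^{(1)}=k_j,\qquad U_j^{(2)}=p_j,\qquad q_jr_j=|c_j|^2\qquad(j\in J)
\]
for $a_j,b_j,\tau_j$. At $(a^0,b^0,0)$ their Jacobian matrix is block triangular, with determinant $\pm\prod_j2k_ja_j^0/b_j^0\ne0$. The implicit function theorem gives a real solution within $O(A^2)$ of this point, and $\tau_j\ne0$ because $c_j\ne0$.

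By (\ref{cc}), the term of (\ref{theta}) with index $\mathbf m$ has modulus
\[
\prod_j|q_j|^{m_j^2/2}|r_j|^{m_j/2}\prod_{j<l}|C_{jl}|^{m_jm_l}\le(\mathrm{const}\cdot A)^{\sum m_j^2}.
\]
Consequently
\[
f=1+\sum_{j\in J\cup J'}\Big(z_j+\frac{\overline z_j}{r_j}\Big)+O(A^2)
\]
uniformly on $\mathbb R^3$, and the same holds after differentiation in $x$. So $f$ has no zeros for small $A$. Put $\omega_j=-4U_j^{(3)}$. Adding the terms with indices $j$ and $j'$, we get
\[
u=\sum_{j\in J}8k_j\big(1-r_j^{-1}\big)\sin(p_jy)\,\im\big(c_je^{i(k_jx-\omega_jt)}\big)+O(A^2),\qquad 1-r_j^{-1}=k_j/a_j^0+O(A^2).
\]

\begin{theorem}\label{t4}
Let $k_j,p_j>0$ $(j=1,\dots,n)$ be such that the $2n$ numbers $|p_j/k_j\pm k_j|$ are distinct and nonzero. For all real $\chi_j$ and all real $A_j\ne0$ with $A=\max|A_j|$ small enough, (\ref{mkp}), (\ref{bc}) has a real nonsingular solution with
\[
u=\sum_{j=1}^nA_j\sin(p_jy)\sin(k_jx-\omega_jt+\chi_j)+O(A^2),\qquad \omega_j=-k_j^3-\frac{3p_j^2}{k_j}+O(A^2),
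\]
uniformly on $\mathbb R^3$. It is odd in $y$ and is a $2\pi$-periodic function of the phases $k_jx-\omega_jt$ and $p_jy$. If all $k_j\in(2\pi/\ell)\mathbb Z$ and all $p_j\in(\pi/L)\mathbb Z$, it has period $\ell$ in $x$ and vanishes on both sides of the strip $0\le y\le L$.
\end{theorem}

\section{Conclusions}

The singularities of the periodic solution in \cite{DT} come from the zeros of the Pfaffian (\ref{Q}) on the boundary, and no choice of parameters removes them for one or two pairs of delta functions. From three pairs on, the resonance (\ref{res}) gives the Pfaffian a constant term, and the same dressing formula yields nonsingular solutions.

The elliptic solution (\ref{ell}) is a smooth eigenmode for a strip of any width and for any period along it. It tends to the linear mode (\ref{lin}) at small amplitude and reaches arbitrarily large amplitudes.

Theorem~\ref{t4} superposes any finite number of small modes. For $k=2\pi m/\ell$ and $p=\pi l/L$ one has
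\[
\frac pk\pm k=\frac{2\pi}\ell\Big(\frac{\ell^2}{4\pi L}\,\frac lm\pm m\Big).
\]
So if $\ell^2/(\pi L)$ is irrational, its hypothesis holds for every finite set of distinct modes of the strip.

We have not computed the thresholds for $M$ and $A$ in Theorems~\ref{t2} and~\ref{t4}. A description of all nonsingular kernels (\ref{ker}) for $n\ge3$, and the stability of the eigenmodes, remain open.

\begin{thebibliography}{99}
\bibitem{Kon} B.G. Konopelchenko, On the gauge-invariant description of the evolution equations integrable by Gelfand--Dikij spectral problems, Phys. Lett. A 92 (1982) 323--327.
\bibitem{JM} M. Jimbo, T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS 19 (1983) 943--1001.
\bibitem{KD} B.G. Konopelchenko, V.G. Dubrovsky, Inverse spectral transform for the modified Kadomtsev--Petviashvili equation, Stud. Appl. Math. 86 (1992) 219--268.
\bibitem{Skl} E.K. Sklyanin, Boundary conditions for integrable equations, Funct. Anal. Appl. 21 (1987) 164--166.
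\bibitem{HG} I.T. Habibullin, E.V. Gudkova, Boundary conditions for multidimensional integrable equations, Funktsional. Anal. i Prilozhen. 38:2 (2004) 71--83.
\bibitem{GH} E.V. Gudkova, I.T. Habibullin, Kadomtsev--Petviashvili equation on the half-plane, Theor. Math. Phys. 140 (2004) 1086--1094.
\bibitem{Ver} V.L. Vereshchagin, Integrable boundary conditions for $(2+1)$-dimensional models of mathematical physics, Theor. Math. Phys. 171 (2012) 792--799.
\bibitem{DT} V.G. Dubrovsky, A.V. Topovsky, New exact periodical solutions of mKP-1 equation via $\overline\partial$-dressing, arXiv:2003.07227.
\bibitem{DT2} V.G. Dubrovsky, A.V. Topovsky, Multi-lump solutions of mKP-1,2 equations with integrable boundary condition via $\overline\partial$-dressing, arXiv:2003.07225.
\bibitem{QW} T. Qiu, Z. Wang, Construction and regularity of lump solutions of the modified KP-I equation, arXiv:2611.22745.
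\bibitem{GWC} X. Geng, Y. Wu, C. Cao, Quasi-periodic solutions of the modified Kadomtsev--Petviashvili equation, J. Phys. A 32 (1999) 3733--3742.
\bibitem{DK} S.Yu. Dobrokhotov, I.M. Krichever, Multi-phase solutions of the Benjamin--Ono equation and their averaging, Math. Notes 49 (1991) 583--594.
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations IV, Physica D 4 (1982) 343--365.
\bibitem{Lamb} G.L. Lamb, Analytical descriptions of ultrashort optical pulse propagation in a resonant medium, Rev. Mod. Phys. 43 (1971) 99--124.
\bibitem{BI} R.F. Bikbaev, A.R. Its, Algebrogeometric solutions of a boundary-value problem for the nonlinear Schr\"odinger equation, Math. Notes 45 (1989) 349--354.
\bibitem{DN} B.A. Dubrovin, S.M. Natanzon, Real theta-function solutions of the Kadomtsev--Petviashvili equation, Math. USSR Izv. 32 (1989) 269--288.
\bibitem{Dub} B. Dubrovin, On analytic families of invariant tori for PDEs, Ast\'erisque 297 (2004) 35--65.
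\bibitem{BBEIM} E.D. Belokolos, A.I. Bobenko, V.Z. Enol'skii, A.R. Its, V.B. Matveev, Algebro-Geometric Approach to Nonlinear Integrable Equations, Springer, 1994.
\bibitem{LYY} H. Liu, Z. You, X. Yuan, A parameterization of small amplitude KP finite gap solutions via classical Schottky uniformization and persistence of one and two gap solutions, arXiv:2608.20721.
\bibitem{Kri} I.M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, Russian Math. Surveys 32:6 (1977) 185--213.
\end{thebibliography}

\end{document}
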